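\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bernstein-Szeg\H{o} measures from fewer moments]
{Bernstein-Szeg\H{o} measures for a face of the bidisk:
fewer moments and matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

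\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the truncated trigonometric moment problem
on the two-torus, and in particular the part of it that grew out of the
prediction theory of Helson-Lowdenslager \cite{HL}. In one variable,
every positive definite Toeplitz matrix of size $n+1$ is the moment
matrix of a measure $|dz|/(2\pi|p(z)|^2)$ on the circle $\T$, where $p$
has degree at most $n$ and no zeros in the closed disk $\cD$. In two
variables positive definite data need not come from any measure
\cite{Rudin}. One therefore asks which data come from a
\emph{Bernstein-Szeg\H{o} measure}
\[
\frac{d\sigma}{|p(z,w)|^2},
\]
where $\sigma$ is normalized Lebesgue measure and $p$ is a polynomial.

Geronimo-Woerdeman \cite{GW04} gave the answer when $p$ is stable, that
is, has no zeros on $\cD^2$. In \cite{GW05} they allowed operator
coefficients, for weights having both a left and a right stable
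factorization. Knese \cite{K08} recast the scalar theory in terms of
reproducing kernels. Geronimo-Iliev \cite{GI} then assumed only that
$p$ has no zeros on the face $\T\times\cD$, and Geronimo-Iliev-Knese
\cite{GIK} put that result in geometric form. Their main theorem
\cite[Theorem 2.2]{GIK} concerns the moments of $z^jw^k$ for
$|j|\le n$, $|k|\le m$. These come from such a $p$ of degree at most
$(n,m)$ exactly when an orthogonality relation called the split-shift
condition holds, and exactly when three truncated shift operators
satisfy
\begin{equation}\label{old}
AT^jB=0,\qquad 0\le j<n.
\end{equation}
Later work has turned to measures in the plane \cite{GIplane} and to
special polynomials in more variables \cite{GWW}. As far as we know,
\cite{GIK} and \cite{GW05} remain the most general results of this kind
on $\T^2$.

All of these criteria use moments of order in $w$ up to the degree of
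$p$. We show that the last row of moments is not needed: the data with
$|j|\le n$, $|k|\le m$ suffice to decide whether there is a $p$ of
degree at most $(n,m+1)$. The operators in \eqref{old} no longer have to
vanish. They have to be \emph{symmetric}, and two explicit subspaces
have to meet trivially. The class of data so obtained has $2n$ more real
dimensions than the class in \cite{GIK}, and for $m=1$ it contains almost
all positive data. The main new idea is to impose the split-shift
condition in a space with an indefinite inner product.

The method also works with matrix coefficients. It thereby extends the
theorem of \cite{GIK} to matrix weights, and the matrix case of
\cite{GW05} from stable polynomials to a face. Finally, we show that the
hypothesis about a face cannot be dropped from theorems of this type. If
$p$ is only required to have no zeros on $\T^2$, and $n,m\ge2$, then no
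finite system of polynomial equations and inequalities describes the
moments.

Section \ref{results} contains the precise statements, and Section
\ref{basic} reduces the moment problem to an identity between kernels.
Sections \ref{necessity}, \ref{sufficiency} and \ref{matrix} prove the
main theorem for matrix coefficients. Section \ref{symmetry} derives the
explicit scalar criterion. The corollaries are proved in Section
\ref{applications}, and the negative result in Section \ref{torus}.

\section{Notation and statement of results}\label{results}

Fix integers $n,m,r\ge1$. Let $\mc L_{n,m}$ be the span of $z^jw^k$ for
$|j|\le n$, $|k|\le m$, and let $\mc P_{j,k}$ be the space of
$\C^r$-valued polynomials of degree at most $(j,k)$. We put
$\mc P_{\infty,k}=\bigcup_j\mc P_{j,k}$. A linear map
$\mc T:\mc L_{n,m}\to\C^{r\times r}$ defines the sesquilinear pairing
\[
\ip{z^aw^bx}{z^cw^dy}=y^*\mc T(z^{a-c}w^{b-d})x,\qquad x,y\in\C^r,
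\]
whenever the right side makes sense. We call $\mc T$ a \emph{positive
form} if this is an inner product on $\mc P_{n,m}$. The reflection of a
square matrix polynomial $q$ at degree $(N,M)$ is
$\tilde q(z,w)=z^Nw^Mq(1/\bar z,1/\bar w)^*$.

\begin{definition}
A \emph{face pair of degree $(N,M)$} consists of $r\times r$ matrix
polynomials $p,q$ of degree at most $(N,M)$, invertible on
$\T\times\cD$, with $pp^*=q^*q$ on $\T^2$. It \emph{represents} $\mc T$
if
\[
\mc T(f)=\int_{\T^2}f\,(pp^*)^{-1}\,d\sigma,\qquad f\in\mc L_{n,m}.
\]
We write $d(p)$ for the number of zeros of $\det p(z,0)$ in $\D$.
\end{definition}

Asking for two factorizations follows \cite{GW05}. When $r=1$ one can
take $q=p$, so only the measure $d\sigma/|p|^2$ is involved.

As in \cite{GIK}, put
\begin{align*}
\mc E^1_{j,k}&=\mc P_{j,k}\ominus w\mc P_{j,k-1},&
\mc F^1_{j,k}&=\mc P_{j,k}\ominus\mc P_{j,k-1},\\
\mc E^2_{j,k}&=\mc P_{j,k}\ominus z\mc P_{j-1,k},&
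\mc F^2_{j,k}&=\mc P_{j,k}\ominus\mc P_{j-1,k}.
\end{align*}
Our basic objects are the spaces
\[
\mc D_j=\mc E^1_{j,m}+w\mc F^1_{j,m}\subset\mc P_{j,m+1},\qquad
[e+wf,e'+wf']=\ip{e}{e'}-\ip{f}{f'}.
\]
The sum is direct, since $e=wf$ forces $e\in w\mc P_{j,m-1}$. Thus
$[\cdot,\cdot]$ is a nondegenerate Hermitian form on $\mc D_j$ of
signature $(r(j+1),r(j+1))$. We write $[+]$ and $[\perp]$ for orthogonal
direct sums and complements with respect to it.

\begin{definition}
A positive form satisfies the \emph{indefinite split-shift condition}
if there are subspaces $\mc G_1,\mc G_2$ with
\[
\mc D_{n-1}=\mc G_1[+]\mc G_2,\qquad \mc G_1,\ z\mc G_2\subset\mc D_n,
\qquad[\mc G_1,z\mc G_2]=0.
\]
We then call $(\mc G_1,\mc G_2)$ a \emph{splitting}.
\end{definition}

The condition of \cite{GIK} is the same statement with the Hilbert
spaces $\mc E^1_{j,m}$ in place of $\mc D_j$. To express ours by
matrices, abbreviate
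\[
\mc E=\mc E^1_{n-1,m},\quad\mc F=\mc F^1_{n-1,m},\quad
\mc U=\mc F^2_{n,m-1},\quad\mc Y=\mc E^2_{n,m-1},
\]
and let $\Pi$ denote orthogonal projection. For $e\in\mc E$,
$f\in\mc F$, $u\in\mc U$ set
\begin{align*}
A_0e&=w^{-1}\Pi_{w\mc Y}(ze),&T_0e&=\Pi_{\mc E}(ze),&B_0u&=\Pi_{\mc E}(wu),\\
A_1f&=\Pi_{\mc Y}(zf),&T_1f&=\Pi_{\mc F}(zf),&B_1u&=\Pi_{\mc F}u.
\end{align*}
Up to factors of $w$, the first row consists of the operators in
\eqref{old}. Combine the two rows into $\bA:\mc D_{n-1}\to\mc Y$,
$\bT:\mc D_{n-1}\to\mc D_{n-1}$ and $\bB:\mc U\to\mc D_{n-1}$ by
\begin{gather*}
\bA(e+wf)=A_0e+A_1f,\qquad\bT(e+wf)=T_0e+wT_1f,\\
\bB u=B_0u-wB_1u,
\end{gather*}
and define
\[
\mc A=\Big(\bigcap_{j\ge0}\ker\bA\bT^j\Big)^{[\perp]},\qquad
\mc B=\sum_{j\ge0}\bT^j\bB\,\mc U .
\]
When $r=1$, reflection at degree $(n,m-1)$ takes an orthonormal basis of
$\mc U$ to one of $\mc Y$. An operator $\mc U\to\mc Y$ is called
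\emph{symmetric} if its matrix in such a pair of bases equals its
transpose.

\begin{theorem}\label{main}
For a positive form $\mc T$ on $\mc L_{n,m}$, conditions (1), (2) and
(3) are equivalent.
\begin{enumerate}
\item (Bernstein-Szeg\H{o} condition) A face pair of degree $(n,m+1)$
represents $\mc T$.
\item (Indefinite split-shift condition) $\mc T$ has a splitting.
\item (Matrix condition) Some nondegenerate $\bT$-invariant subspace of
$\mc D_{n-1}$ contains the range of $\bB$ and lies in the kernel of $\bA$.
\end{enumerate}
When $r=1$ they are also equivalent to
\begin{enumerate}
\item[(4)] (Symmetry condition) $A_0T_0^jB_0$ is symmetric for
$0\le j<n$, and $\mc A\cap\mc B=\{0\}$.
\end{enumerate}
The subspaces in (3) are exactly the spaces $\mc G_2$ of splittings.
Every pair $(p,q)$ in (1) determines a splitting in which $\mc G_2$ has
signature $(rn-d(p),d(q))$, and every splitting arises in this way.
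\end{theorem}

Here is the smallest example. Let $n=m=r=1$, $\mc T(1)=1$,
$\mc T(z)=\mc T(w)=0$, $\mc T(z/w)=a$ and $\mc T(zw)=b$, where
$a,b\in\D$ are not both zero. Then $\bT=0$, and the range of $\bB$ and
the kernel of $\bA$ are both spanned by $b-aw^2$. Condition \eqref{old}
says $ab=0$, whereas the conditions of Theorem \ref{main} say
$|a|\ne|b|$.

If the second half of (4) fails, we still get a measure, at the cost of
a larger degree in $z$.

\begin{theorem}\label{defect}
Let $r=1$, suppose $A_0T_0^jB_0$ is symmetric for $0\le j<n$, and put
$\delta=\dim(\mc A\cap\mc B)$. Then $\delta\le n$, and $\mc T$ is
represented by $d\sigma/|p|^2$ for some $p$ of degree at most
$(n+\delta,m+1)$ with no zeros on $\T\times\cD$.
\end{theorem}

The splittings that respect the decomposition $\mc E+w\mc F$ account for
the polynomials of degree $(n,m)$.

\begin{corollary}\label{samedegree}
For a positive form $\mc T$ on $\mc L_{n,m}$, these conditions are
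equivalent.
\begin{enumerate}
\item A face pair of degree $(n,m)$ represents $\mc T$.
\item There are decompositions $\mc E=\mc K_1\oplus\mc K_2$ and
$\mc F=\mc K_1'\oplus\mc K_2'$ with
$\mc K_1\oplus z\mc K_2\subset\mc E^1_{n,m}$ and
$\mc K'_1\oplus z\mc K'_2\subset\mc F^1_{n,m}$, all sums being orthogonal.
\item $A_0T_0^jB_0=A_1T_1^jB_1=0$ for $0\le j<rn$.
\end{enumerate}
\end{corollary}

For $r=1$, reflection exchanges the two halves of (2) and of (3), and we
recover \cite[Theorem 2.2]{GIK}. For stable polynomials the matrix
condition turns into linear equations.

\begin{corollary}\label{stable}
A positive form on $\mc L_{n,m}$ is represented by a face pair of degree
$(n,m+1)$ with $p,q$ invertible on $\cD^2$ if and only if some
$X:\mc E\to\mc F$ satisfies
\[
\|X\|<1,\qquad XT_0=T_1X,\qquad XB_0=B_1,\qquad A_0=A_1X.
\]
\end{corollary}

For $r=1$ the case $X=0$ is the condition $A_0=0$ of \cite{GW04}. The
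next corollary measures how much has been gained.

\begin{corollary}\label{size}
Let $r=1$. The forms in Theorem \ref{main} make up a semialgebraic set of
real dimension $2(n+1)(m+2)-3$, and those in Corollary \ref{samedegree}
one of dimension at most $2(n+1)(m+1)-1$. Every positive form on
$\mc L_{n,1}$ is represented by $d\sigma/|p|^2$, where $p$ has degree at
most $(2n,2)$ and no zeros on $\T\times\cD$. Outside a proper algebraic
set of forms, degree $(n,2)$ suffices.
\end{corollary}

It was known that positive forms on $\mc L_{n,1}$ have some representing
measure; see \cite{BN} and \cite{Gab}.

Our last result explains why a face is singled out. Let
$\mathfrak M_{n,m}$ be the set of scalar forms on $\mc L_{n,m}$
represented by $d\sigma/|p|^2$, where $p$ has degree at most $(n,m)$ and
no zeros on $\T^2$.

\begin{theorem}\label{sharp}
The set $\mathfrak M_{n,m}$ is semialgebraic if and only if
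$\min(n,m)=1$.
\end{theorem}

The obstruction comes from elliptic integrals. Geronimo-Woerdeman-Wong
\cite{GWW} found such an obstruction for a family of stable polynomials
in three variables.

\section{Basic kernel identities}\label{basic}

We begin with an intrinsic description of $\mc D_j$, valid for any
positive form on $\mc L_{j,m}$ with $j\ge0$. Write $h\in\mc P_{j,m+1}$ as
$h=h^-+w^{m+1}h_{m+1}(z)$ with $h^-\in\mc P_{j,m}$. The pairing of $h$
with $w\mc P_{j,m-1}$ involves only the given moments.

\begin{lemma}\label{intrinsic}
We have $\mc D_j=\{h\in\mc P_{j,m+1}:h\perp w\mc P_{j,m-1}\}$, and
\[
[h,h]=\|h^-\|^2-\|h_{m+1}\|^2,\qquad h\in\mc D_j.
\]
In particular, the forms of $\mc D_{n-1}$ and $\mc D_n$ agree on the
intersection, and $[zh,zh]=[h,h]$ if $h\in\mc D_{n-1}$ and
$zh\in\mc D_n$.
\end{lemma}

\begin{proof}
Clearly $\mc D_j\perp w\mc P_{j,m-1}$. If $h\perp w\mc P_{j,m-1}$, choose
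$f\in\mc F^1_{j,m}$ of the form $f=w^mh_{m+1}+g$ with
$g\in\mc P_{j,m-1}$. Then $e=h-wf$ lies in $\mc E^1_{j,m}$. Moreover
$h^-=e+wg$ and $w^mh_{m+1}=f-g$ are orthogonal sums, so
$\|h^-\|^2-\|h_{m+1}\|^2=\|e\|^2-\|f\|^2$.
\end{proof}

\begin{remark}\label{kernels}
Let $\mc H$ be an $s$-dimensional space of vector polynomials with a
nondegenerate Hermitian form. Call a basis orthonormal if
$[h_i,h_j]=\epsilon_i\delta_{ij}$ with $\epsilon_i=\pm1$. The
\emph{kernel} of $\mc H$ is
\[
\sum_{i=1}^s\epsilon_ih_i(z,w)h_i(\zeta,\eta)^*,
\quad\text{abbreviated}\quad\sum\epsilon_ih_ih_i^*.
\]
Its coefficient matrix in any basis of $\mc H$ is the inverse of the Gram
matrix, and its columns span $\mc H$. Kernels add over orthogonal sums.
We shall often use a converse. \emph{If the kernel of $\mc H$ equals
$\sum\epsilon_ih_ih_i^*$ for some polynomials $h_1,\dots,h_s$, where
$s=\dim\mc H$, then these form an orthonormal basis with signs
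$\epsilon_i$.} Indeed, their span contains $\mc H$, so they are a basis,
and the inverse of their Gram matrix is $\operatorname{diag}(\epsilon_i)$.
\end{remark}

Let $K_{j,k}$ be the kernel of $\mc P_{j,k}$. The kernels of
$\mc E^1_{j,k}$ and $\mc F^1_{j,k}$ are $K_{j,k}-w\bar\eta K_{j,k-1}$ and
$K_{j,k}-K_{j,k-1}$. Hence the kernel of $\mc D_j$ is
\begin{equation}\label{Dj}
D_j=(1-w\bar\eta)K_{j,m}.
\end{equation}

Next we recall the standard one variable theory.

\begin{lemma}\label{onevar}
Let $a(z),b(z)$ be square matrix polynomials of degree at most $N$,
invertible on $\cD$, with $aa^*=b^*b$ on $\T$. Reflect $b$ at degree $N$.
In $L^2((aa^*)^{-1}d\sigma)$ let $k_j$ be the kernel of the space
$\mc P_j$ of vector polynomials of degree at most $j$. The columns of $a$
are an orthonormal basis of $\mc P_N\ominus z\mc P_{N-1}$. For $j\ge0$
those of $z^j\tilde b$ are an orthonormal basis of
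$\mc P_{N+j}\ominus\mc P_{N+j-1}$. Consequently
\begin{gather*}
k_N-z\bar\zeta k_{N-1}=aa^*,\qquad
k_{N+j}-k_{N+j-1}=(z\bar\zeta)^j\tilde b\tilde b^*,\\
(1-z\bar\zeta)k_{N-1}=aa^*-\tilde b\tilde b^*.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\ip{f}{ay}=\int y^*a^{-1}f\,d\sigma$, which vanishes for
$f=z^ix$ with $i>0$. Likewise
$\ip{f}{\tilde by}=\int y^*\bar z^N(b^{-1})^*f\,d\sigma$ vanishes for
$f=z^ix$ with $i<N$. The same formulas give orthonormality, and the
dimensions match.
\end{proof}

By the matrix Fej\'er-Riesz theorem the lemma applies to every weight
$\Omega$ whose inverse is a positive definite trigonometric polynomial of
degree at most $N$. It then gives $(k_N-k_{N-1})(z,z)=\Omega(z)^{-1}$ on
$\T$. Conversely, every positive definite block Toeplitz matrix with
$N+1$ block rows is the Gram matrix of $\mc P_N$ for such a weight; see
\cite{DGK} or \cite[Section 2]{GW05}.

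Put $V(w)=(I,wI,\dots,w^mI)$, and use it to identify $\mc P_{n,m}$ with
the $\C^{r(m+1)}$-valued polynomials in $z$ of degree at most $n$. Taking
$N=n$ we obtain a weight $\Omega$ that reproduces the inner product of
$\mc P_{n,m}$. We call it the \emph{central weight} of $\mc T$. For
$z\in\T$ it satisfies
\begin{equation}\label{Delta}
\Delta(z;w,\eta):=(K_{n,m}-K_{n-1,m})(z,w;z,\eta)
=V(w)\Omega(z)^{-1}V(\eta)^*.
\end{equation}
Freezing $z$ in this way is a device of \cite{GW04}, and the argument
excluding zeros in the next proof is taken from \cite[Section 5]{GIK}.

\begin{lemma}\label{reduction}
Let $p,q$ be $r\times r$ matrix polynomials of degree at most $(N,m+1)$,
and reflect at this degree. If
\begin{equation}\label{key}
(1-w\bar\eta)\Delta(z;w,\eta)
=p(z,w)p(z,\eta)^*-\tilde q(z,w)\tilde q(z,\eta)^*
\end{equation}
for $z\in\T$ and $w,\eta\in\C$, then $(p,q)$ is a face pair representing
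$\mc T$. The converse holds when $N=n$.
\end{lemma}

\begin{proof}
Suppose $p(z,\eta)^*x=0$ with $z\in\T$ and $|\eta|\le1$. Taking $w=\eta$
in \eqref{key} gives $-|\tilde q(z,\eta)^*x|^2\ge0$. Hence
$\tilde q(z,\eta)^*x=0$, and so $\Delta(z;w,\eta)x=0$ for all $w$. By
\eqref{Delta}, $V(\eta)^*x=0$, so $x=0$. Thus $p$ is invertible on the
face. Replacing $w,\eta$ by $1/\bar w,1/\bar\eta$ turns \eqref{key} into
\[
q(z,w)^*q(z,\eta)-\tilde p(z,w)^*\tilde p(z,\eta)
=(1-\bar w\eta)V'(w)\Omega(z)^{-1}V'(\eta)^*,
\]
where $V'(w)=(\bar w^mI,\dots,I)$. The same argument therefore applies
to $q$. Taking $w=\eta\in\T$ gives $pp^*=q^*q$.

Now let $(p,q)$ be any face pair of degree $(N,m+1)$, and put
\[
\Omega'(z)=\int_\T V(w)^*\big(p(z,w)p(z,w)^*\big)^{-1}V(w)\,d\sigma(w).
\]
By Lemma \ref{onevar} in the variable $w$, the right side of \eqref{key}
equals $(1-w\bar\eta)V(w)\Omega'(z)^{-1}V(\eta)^*$. So \eqref{key} says
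that $\Omega'=\Omega$, which implies that the pair represents $\mc T$.
Conversely, if $N=n$ then $(\Omega')^{-1}$ is a trigonometric polynomial
of degree at most $n$. If the pair represents $\mc T$, it follows that
\eqref{Delta} holds for $\Omega'$ too, so $\Omega'=\Omega$.
\end{proof}

\section{Bernstein-Szeg\H{o} condition implies indefinite split-shift
condition}\label{necessity}

In this section $(p,q)$ is a face pair of degree $(n,M)$ with $M\ge1$,
and all spaces are taken in $L^2((pp^*)^{-1}d\sigma)$. For $r=1$ the next
proposition is proved in \cite[Sections 3 and 4]{GIK} by factoring
$p(z,0)$. We argue instead by separating the powers of $z$ in a kernel.

\begin{prop}\label{hilbertsplit}
There are orthogonal decompositions
\begin{align*}
\mc E^1_{n-1,M}&=\mc K_1\oplus\mc K_2,&
\mc E^1_{n,M}&=\mc K_1\oplus z\mc K_2\oplus p\,\C^r,\\
\mc F^1_{n-1,M}&=\mc K'_1\oplus\mc K'_2,&
\mc F^1_{n,M}&=\mc K'_1\oplus z\mc K'_2\oplus\tilde q\,\C^r,
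\end{align*}
with $\dim\mc K_1=d(p)$ and $\dim\mc K_2'=d(q)$.
\end{prop}

\begin{proof}
For $z\in\T$ let $k^z_l(w,\eta)$ be the kernel of the polynomials in $w$
of degree at most $l$ for the weight $(pp^*)^{-1}(z,\cdot)$. By Lemma
\ref{onevar}, when $l=M-1$ or $l=M$ this is a trigonometric polynomial in
$z$ of degree at most $n$. Applying the lemma again, now in $z$, we get
for these $l$
\[
K_{n+j,l}-K_{n+j-1,l}=(z\bar\zeta)^j(K_{n,l}-K_{n-1,l}),\qquad j\ge0,
\]
and both sides equal $k_l^z$ when $z=\zeta\in\T$.

Let $E_j=K_{j,M}-w\bar\eta K_{j,M-1}$ be the kernel of $\mc E^1_{j,M}$.
When $z=\zeta\in\T$ we have
$E_n-E_{n-1}=k^z_M-w\bar\eta k^z_{M-1}=pp^*$. Therefore
\[
pp^*-(E_n-E_{n-1})=(1-z\bar\zeta)H_2
\]
for a polynomial $H_2$ of degree at most $n-1$ in $z$ and in $\bar\zeta$.
Put $H_1=E_{n-1}-H_2$. Summing the differences $E_{n+j}-E_{n+j-1}$ gives
\begin{equation}\label{telescope}
E_{n-1+L}=H_1+(z\bar\zeta)^LH_2+\sum_{j=0}^{L-1}(z\bar\zeta)^jpp^*,
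\qquad L\ge0.
\end{equation}

Write $p_0=p(\cdot,0)$. For every vector polynomial $g$,
\begin{equation}\label{againstp}
\ip{g}{z^jpx}=\int_\T\bar z^jx^*p_0(z)^{-1}g(z,0)\,d\sigma(z),
\qquad j\in\Z.
\end{equation}
So the columns of $z^jp$, $0\le j<L$, are orthonormal vectors in
$\mc E^1_{n-1+L,M}$. Their orthogonal complement has dimension $rn$ and
kernel $H_1+(z\bar\zeta)^LH_2$. For $L=n$ the two terms involve disjoint
sets of monomials. Hence both are positive semidefinite, and their ranks
add up to $rn$. Write $H_1=\sum g_ig_i^*$ and $H_2=\sum h_ih_i^*$ with
$rn$ terms in all, and let $\mc K_1$ and $\mc K_2$ be the spans of the
$g_i$ and of the $h_i$. By \eqref{telescope} and Remark \ref{kernels},
\begin{equation}\label{allL}
\mc E^1_{n-1+L,M}=\mc K_1\oplus z^L\mc K_2\oplus
\bigoplus_{j=0}^{L-1}z^jp\,\C^r
\end{equation}
for every $L\ge0$. The cases $L=0,1$ are the desired decompositions.

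To find $\dim\mc K_1$, consider the map $g\mapsto g(\cdot,0)$ from
$\mc K_1$ to $H^2/p_0H^2$, where $H^2$ is the $\C^r$-valued Hardy space.
The quotient has dimension $d(p)$, by the Smith normal form. For
$g\in\mc K_1$, \eqref{againstp} and \eqref{allL} show that
$p_0^{-1}g(\cdot,0)\perp H^2$. An element of $\mc E^1_{j,M}$ is determined
by its value at $w=0$, so the map is injective. The same two formulas give
$h(\cdot,0)\in p_0H^2$ for $h\in\mc K_2$. Setting $w=0$ in \eqref{allL}
now shows that the class of every polynomial in $z$ is in the range. Thus
the map is onto, and $\dim\mc K_1=d(p)$.

The proof for $\mc F^1_{j,M}$ is the same. It uses
$k_M^z-k^z_{M-1}=\tilde q\tilde q^*$, and the coefficient of $w^M$ takes
the place of the value at $w=0$. For $\tilde q$ this coefficient is
$z^nq(1/\bar z,0)^*$, whose determinant has $rn-d(q)$ zeros in $\D$. So
$\dim\mc K_1'=rn-d(q)$.
\end{proof}

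\begin{proof}[Proof that (1) implies (2) in Theorem \ref{main}]
Take $M=m+1$. The kernel of $\mc E^1_{j,m+1}$ minus that of
$\mc F^1_{j,m+1}$ is $(1-w\bar\eta)K_{j,m}=D_j$. By Remark \ref{kernels},
\[
\mc D_j=\mc E^1_{j,m+1}[+]\mc F^1_{j,m+1},\qquad j=n-1,n,
\]
where $[\cdot,\cdot]$ is the inner product on the first summand and its
negative on the second. So the spaces $\mc G_i=\mc K_i+\mc K_i'$ form a
splitting, and $\mc G_2$ has signature $(rn-d(p),d(q))$.
\end{proof}

The kernels $G_1,G_2$ of this splitting satisfy
\begin{equation}\label{twokernels}
D_{n-1}=G_1+G_2,\qquad
D_n=G_1+z\bar\zeta G_2+pp^*-\tilde q\tilde q^*.
\end{equation}

\section{Indefinite split-shift condition implies Bernstein-Szeg\H{o}
condition}\label{sufficiency}

In \cite{GIK} the polynomial $p$ spans the line left over by a
split-shift decomposition. Here the leftover space is indefinite, and it
supplies $p$ and $\tilde q$ together.

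\begin{prop}\label{construct}
Let $(\mc G_1,\mc G_2)$ be a splitting. The complement of
$\mc G_1+z\mc G_2$ in $\mc D_n$ has signature $(r,r)$. Choose any
orthonormal basis of it. Let the positive vectors be the columns of $p$
and the negative vectors those of $\tilde q$, with reflection at degree
$(n,m+1)$. Then $(p,q)$ is a face pair representing $\mc T$, and the
splitting attached to it in Section \ref{necessity} is
$(\mc G_1,\mc G_2)$.
\end{prop}

\begin{proof}
The spaces $\mc G_1,\mc G_2$ are nondegenerate, being orthogonal summands
of $\mc D_{n-1}$. By Lemma \ref{intrinsic}, the map
$g_1+g_2\mapsto g_1+zg_2$ from $\mc D_{n-1}$ to $\mc D_n$ preserves the
forms. Its range therefore has signature $(rn,rn)$, and the complement has
signature $(r,r)$. Taking kernels gives \eqref{twokernels}, so
\[
D_n-D_{n-1}=pp^*-\tilde q\tilde q^*-(1-z\bar\zeta)G_2.
\]
For $z=\zeta\in\T$ this is \eqref{key}, by \eqref{Dj}, and Lemma
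\ref{reduction} applies. The same formula shows that $(p,q)$ determines
$G_2$, and hence the splitting.
\end{proof}

\section{The matrix condition}\label{matrix}

Each requirement in the definition of a splitting corresponds to one of
the operators $\bA$, $\bB$, $\bT$.

\begin{lemma}\label{dictionary}
Let $h,k\in\mc D_{n-1}$. Then $zh\in\mc D_n$ if and only if $\bA h=0$,
and $k\in\mc D_n$ if and only if $[k,\bB\,\mc U]=0$. If both hold, then
$[zh,k]=[\bT h,k]$.
\end{lemma}

\begin{proof}
The definitions give $\ip{zh}{wy}=\ip{\bA h}{y}$ for $y\in\mc Y$ and
$\ip{k}{wu}=[k,\bB u]$ for $u\in\mc U$. Since
\[
\mc P_{n,m-1}=z\mc P_{n-1,m-1}\oplus\mc Y=\mc P_{n-1,m-1}\oplus\mc U,
\]
the first two claims follow from Lemma \ref{intrinsic}.

Write $h=e+wf$ and $k=e'+wf'$ with $e,e'\in\mc E$ and $f,f'\in\mc F$, and
put $y=A_0e=-A_1f$. The decompositions along
$\mc E^1_{n,m}+w\mc F^1_{n,m}$ are
\[
zh=(ze-wy)+w(zf+y),\qquad k=(e'-wg)+w(f'+g)
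\]
for some $g\in\mc P_{n,m-1}$. The terms containing $g$ contribute nothing
to $[zh,k]$, so
\[
[zh,k]=\ip{ze-wy}{e'}-\ip{zf+y}{f'}=[\bT h,k]-\ip{wy}{k}.
\]
The last term vanishes because $k\in\mc D_n$.
\end{proof}

\begin{proof}[Proof that (2) and (3) in Theorem \ref{main} are equivalent]
Let $\mc G_2\subset\mc D_{n-1}$ be nondegenerate and put
$\mc G_1=\mc G_2^{[\perp]}$. By the lemma, $\mc G_1\subset\mc D_n$ means
$\bB\,\mc U\subset\mc G_2$, and $z\mc G_2\subset\mc D_n$ means
$\bA\mc G_2=0$. When these hold, $[z\mc G_2,\mc G_1]=0$ means
$\bT\mc G_2\subset\mc G_2$.
\end{proof}

Condition (3) implies that
\begin{equation}\label{balance}
\bA\bT^j\bB=A_0T_0^jB_0-A_1T_1^jB_1=0,\qquad j\ge0.
\end{equation}
These equations have a meaning of their own. A key step in \cite{GW05} is
that, under the commutation hypothesis of that paper, the central weight
is Toeplitz in the second variable. We can say exactly when this happens.

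\begin{prop}\label{central}
The matrix $\Omega(z)$ is block Toeplitz for all $z\in\T$ if and only if
\eqref{balance} holds. In that case $\Omega$ extends $\mc T$ to a positive
form on every $\mc L_{j,m}$, and for this extension
\begin{align*}
\mc A^{[\perp]}&=\{h\in\mc P_{n-1,m+1}:
 h\perp z^iw^k\C^r\text{ for }i\le n-1,\ 1\le k\le m\},\\
\mc B^{[\perp]}&=\{h\in\mc P_{n-1,m+1}:
 h\perp z^iw^k\C^r\text{ for }i\ge0,\ 1\le k\le m\}.
\end{align*}
\end{prop}

\begin{proof}
Give $\mc P_{\infty,m}$ the inner product defined by $\Omega$, and let $S$
be the compression of multiplication by $z$ to $\mc P_{n-1,m}$. By Lemma
\ref{onevar} the space $\mc P_{\infty,m}\ominus\mc P_{n-1,m}$ is invariant
under $z$. Hence $S^j$ is the compression of multiplication by $z^j$.

Let $\mc M=\mc P_{n-1,m-1}$. For $g\in\mc M$ and $y\in\mc Y$ put
\[
S'g=\Pi_{\mc M}(zg),\qquad\beta g=\Pi_{\mc U}(zg),\qquad
\alpha y=\Pi_{\mc M}y.
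\]
Since $\mc M+z\mc M=\mc P_{n,m-1}$, the map $\alpha$ is injective and
$\beta$ is onto $\mc U$. Decompose $\mc P_{n-1,m}$ as $w\mc M\oplus\mc E$
for $i=0$, identifying $w\mc M$ with $\mc M$, and as $\mc M\oplus\mc F$
for $i=1$. We have $zg=S'g+\beta g$, $z\mc E\perp zw\mc M$ and
$z\mc F\perp z\mc M$, so in both cases
\[
S=\begin{pmatrix}S'&\alpha A_i\\B_i\beta&T_i\end{pmatrix}.
\]
For small $\lambda$, the upper left block of $(I-\lambda S)^{-1}$ is
\[
R_i=\big(I-\lambda S'
-\lambda^2\alpha A_i(I-\lambda T_i)^{-1}B_i\beta\big)^{-1}.
\]
Thus $R_0\equiv R_1$ if and only if \eqref{balance} holds. On the other
hand,
\[
\ip{R_0g}{g'}=\sum_{j\ge0}\lambda^j\ip{z^jwg}{wg'},\qquad
\ip{R_1g}{g'}=\sum_{j\ge0}\lambda^j\ip{z^jg}{g'}.
\]
So $R_0\equiv R_1$ also says that the lower right and upper left
$m\times m$ block corners of $\Omega$ have the same Fourier coefficients.
This is the first claim.

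Suppose now that $R_0=R_1=R$. The off-diagonal blocks of
$(I-\lambda S)^{-1}$ give, for $h\in\mc D_{n-1}$ and $g\in\mc M$,
\begin{align*}
\sum_{j\ge0}\lambda^j\ip{z^jh}{wg}
&=\ip{\lambda R\alpha\bA(I-\lambda\bT)^{-1}h}{g},\\
\sum_{j\ge0}\lambda^j\ip{z^jwg}{h}
&=[\lambda(I-\lambda\bT)^{-1}\bB\beta Rg,h].
\end{align*}
The first series vanishes for all $g$ exactly when
$h\in\mc A^{[\perp]}$, and the second exactly when
$h\in\mc B^{[\perp]}$. With Lemma \ref{intrinsic} this proves the two
formulas.
\end{proof}

\section{The symmetry condition}\label{symmetry}

Throughout this section $r=1$.

\begin{lemma}\label{transpose}
Equations \eqref{balance} hold if and only if $A_0T_0^jB_0$ is symmetric
for $0\le j<n$.
\end{lemma}

\begin{proof}
Choose orthonormal bases $e_i$ of $\mc E$ and $u_k$ of $\mc U$. Reflect
them at degrees $(n-1,m)$ and $(n,m-1)$ to get orthonormal bases $f_i$ of
$\mc F$ and $y_k$ of $\mc Y$. Reflection at degree $(n,m)$ is antiunitary
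and sends $zf_i,f_i,y_k,u_k$ to $e_i,ze_i,wu_k,wy_k$. Hence, as matrices,
$A_1=B_0^t$, $T_1=T_0^t$ and $B_1=A_0^t$. Therefore
$A_1T_1^jB_1=(A_0T_0^jB_0)^t$. By the Cayley-Hamilton theorem it is enough
to consider $j<n$.
\end{proof}

If $(\mc G_1,\mc G_2)$ is a splitting, then
$\mc B\subset\mc G_2\subset\mc A^{[\perp]}$, and so
$\mc A\subset\mc G_1$. Thus (2) implies (4) in Theorem \ref{main}. That
(4) implies (1) is the case $\delta=0$ of Theorem \ref{defect}, so it
remains to prove that theorem.

Assume \eqref{balance}, and extend $\mc T$ as in Proposition
\ref{central}. For each $z\in\T$ the Toeplitz matrix $\Omega(z)$ is a
positive form in $w$ alone. Let $\mc D(z)$ be its space $\mc D_0$. This
plane is spanned by a unit vector $\phi\in\mc E^1_{0,m}$ and the
reflection $\tilde\phi$ at degree $m+1$ in $w$. By \eqref{Dj} and
\eqref{Delta},
\begin{equation}\label{fibre}
(1-w\bar\eta)\Delta(z;w,\eta)=\phi\phi^*-\tilde\phi\tilde\phi^*.
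\end{equation}
We need a formula of this shape that is polynomial in $z$. The candidates
lie in the spaces
\begin{align*}
\mc W_j&=\{h\in\mc P_{j,m+1}:h(z,\cdot)\in\mc D(z)\text{ for all }z\in\T\}\\
&=\{h\in\mc P_{j,m+1}:h\perp z^iw^k\text{ for }i\in\Z,\ 1\le k\le m\}.
\end{align*}

\begin{lemma}\label{indices}
There are integers $0\le n_1\le n_2$ with $n_1+n_2\le2n$ such that
\[
\dim\mc W_j=(j+1-n_1)_++(j+1-n_2)_+ .
\]
If $N=\max(n,n_2)$, then \eqref{key} holds with $q=p$ for some $p$ of
degree at most $(N,m+1)$.
\end{lemma}

\begin{proof}
Let $\mathbb V$ be the real vector space of polynomials in $w$ fixed by
reflection at degree $m+1$. Its complexification is $\mc P_{0,m+1}$. If
$\psi=a+ib$ with $a,b\in\mathbb V$, then
\begin{equation}\label{wedge}
\psi\psi^*-\tilde\psi\tilde\psi^*=2i(ba^*-ab^*)=:\iota(a\wedge b),
\end{equation}
and $\iota$ is an injective real linear map on $\bigwedge^2\mathbb V$.

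Write $z=\xi^2$ with $\xi=x_1+ix_2\in\T$. Multiplication by $\xi^j$
identifies the complex homogeneous polynomials of degree $j$ in
$x=(x_1,x_2)$ with the polynomials of degree at most $j$ in $z$. Now
$\Delta$ is a trigonometric polynomial of degree at most $n$ in $z$. So
\eqref{fibre} equals $\iota(\omega(x))$, where $\omega$ is a real
homogeneous polynomial of degree $2n$ with values in
$\bigwedge^2\mathbb V$. For $|x|=1$, $\omega(x)$ is the wedge of a basis
of $\mc D(z)$, and in particular it is not zero.

Consider the graded $\R[x_1,x_2]$-module
\[
\mc V=\{v\in\R[x_1,x_2]\otimes\mathbb V:v\wedge\omega=0\}.
\]
It has rank two. It is the kernel of a map between free modules over a
polynomial ring in two variables, so it is free by Hilbert's syzygy
theorem. Let $v_1,v_2$ be a homogeneous basis, of degrees $n_1\le n_2$.
Multiplication by $\xi^j$ maps the complexified degree $j$ part of $\mc V$
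bijectively onto $\mc W_j$. This gives the dimension formula.

The coordinates of $v_1\wedge v_2$ have no common prime factor $\pi$.
Otherwise $v_1,v_2$ would be dependent modulo $\pi$, so
$c_1v_1+c_2v_2=\pi v$ with $c_1,c_2$ not both divisible by $\pi$. But then
$v\in\mc V$, and expanding $v$ in the basis gives a contradiction. It
follows that $\omega=\gamma\,v_1\wedge v_2$ for a homogeneous polynomial
$\gamma$ of degree $2n-n_1-n_2$. Since $\gamma$ has no zeros on $|x|=1$,
it is a constant times a product of positive definite quadratic forms.

Put $\gamma'=|x|^{2(N-n)}\gamma$. Its degree $(N-n_1)+(N-n_2)$ is even. If
both summands are even, factor $\gamma'=\gamma_1\gamma_2$ with
$\deg\gamma_i=N-n_i$, and set $a=\gamma_1v_1$, $b=\gamma_2v_2$. If both
are odd, factor $\gamma'=(\ell_1^2+\ell_2^2)\gamma_1\gamma_2$ with real
linear forms $\ell_i$ and $\deg\gamma_i=N-n_i-1$, and set
\[
a=\ell_1\gamma_1v_1+\ell_2\gamma_2v_2,\qquad
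b=-\ell_2\gamma_1v_1+\ell_1\gamma_2v_2.
\]
In either case $a,b$ are homogeneous of degree $N$, and
$a\wedge b=\omega$ on $|x|=1$. Then $p=\xi^N(a+ib)$ lies in
$\mc P_{N,m+1}$, its reflection is $\xi^N(a-ib)$, and \eqref{wedge} gives
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
By \eqref{balance} we have $[\mc A,\mc B]=0$. So the form vanishes
identically on $\mc A\cap\mc B$, and $\delta\le n$. By Lemmas
\ref{reduction} and \ref{indices}, it remains to show that $N-n\le\delta$.

Define $\mc W_j^+$ by imposing the orthogonality relations of $\mc W_j$
only for $i\ge0$, and $\mc W_j^-$ by imposing them only for $i\le j$. Both
lie in $\mc D_j$, and their intersection is $\mc W_j$. By Proposition
\ref{central}, $\mc W^+_{n-1}=\mc B^{[\perp]}$ and
$\mc W^-_{n-1}=\mc A^{[\perp]}$. We claim that
\begin{equation}\label{growth}
\dim\mc W^\pm_{j+1}\ge\dim\mc W_j^\pm+2,\qquad j\ge n-1.
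\end{equation}
The codimension of $\mc W_j^+$ in $\mc P_{j,m+1}$ is the rank of the
pairing between $\mc P_{j,m+1}$ and $w\mc P_{\infty,m-1}$. It therefore
equals the codimension in $\mc P_{\infty,m-1}$ of
\[
\mc Z_j=\{g\in\mc P_{\infty,m-1}:g\perp\mc P_{j,m},\ wg\perp\mc P_{j,m}\}.
\]
Lemma \ref{onevar} shows that $z\mc Z_j\subset\mc Z_{j+1}$ for $j\ge n-1$.
Thus the codimension grows by at most $m$ at each step, while
$\dim\mc P_{j,m+1}$ grows by $m+2$. This proves \eqref{growth} for
$\mc W^+$. The claim for $\mc W^-$ follows by applying this to the weight
$\Omega(1/z)$ and the polynomials $z^jh(1/z,w)$.

For large $j$ we now have
\begin{align*}
2(j+1)-n_1-n_2=\dim\mc W_j
&\ge\dim\mc W_j^++\dim\mc W_j^--2(j+1)\\
&\ge2(j+1)-\dim\mc A-\dim\mc B.
\end{align*}
Hence $n_1+n_2\le\dim\mc A+\dim\mc B$. Finally, compute the dimension of
$\mc W_{n-1}=(\mc A+\mc B)^{[\perp]}$ in two ways. Since $n_1\le n$, this
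gives
\[
2n-n_1-n_2+(N-n)=2n-\dim\mc A-\dim\mc B+\delta,
\]
and therefore $N-n\le\delta$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Applications}\label{applications}

\subsection{Polynomials of degree $(n,m)$}

\begin{proof}[Proof of Corollary \ref{samedegree}]
Proposition \ref{hilbertsplit} with $M=m$ shows that (1) implies (2).
Given (2), the spaces $\mc G_i=\mc K_i+w\mc K_i'$ form a splitting. So
$\mc G_2$ satisfies condition (3) of Theorem \ref{main}. Taking components
gives $B_0\mc U\subset\mc K_2$, $T_0\mc K_2\subset\mc K_2$ and
$A_0\mc K_2=0$, and likewise for $\mc K_2'$. This proves (3).

Assume (3), and let $\mc B_i=\sum_jT_i^jB_i\mc U$. The space
$\mc G_2=\mc B_0+w\mc B_1$ is nondegenerate, and by the Cayley-Hamilton
theorem it satisfies condition (3) of Theorem \ref{main}. Its complement
is $\mc G_1=(\mc E\ominus\mc B_0)+w(\mc F\ominus\mc B_1)$. By Lemma
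\ref{intrinsic},
\[
\mc D_n\cap\mc P_{n,m}=\mc E^1_{n,m},\qquad
\mc D_n\cap w\mc P_{n,m}=w\mc F^1_{n,m}.
\]
Hence $\mc G_1+z\mc G_2$ is the sum of a subspace of $\mc E^1_{n,m}$ and a
subspace of $w\mc F^1_{n,m}$, and so is its complement. In Proposition
\ref{construct} we may therefore take the columns of $p$ in
$\mc E^1_{n,m}$ and those of $\tilde q$ in $w\mc F^1_{n,m}$. Then $p$ and
$q$ have degree at most $(n,m)$.
\end{proof}

\subsection{Stable polynomials}

\begin{proof}[Proof of Corollary \ref{stable}]
By the argument principle, a face pair is invertible on $\cD^2$ if and
only if $d(p)=d(q)=0$. By Theorem \ref{main}, such a pair exists if and
only if condition (3) holds with a positive definite subspace of dimension
$rn$. These subspaces are the graphs $\{e-wXe:e\in\mc E\}$ with
$\|X\|<1$. The three equations say, in order, that the graph is invariant
under $\bT$, contains the range of $\bB$, and lies in the kernel of $\bA$.
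\end{proof}

\subsection{The size of the class}

\begin{proof}[Proof of Corollary \ref{size}]
Consider the map $p\mapsto\mc T$ on the open set of $p\in\mc P_{n,m+1}$
with no zeros on the face. By Lemma \ref{reduction} its graph is described
by \eqref{key} with $q=p$, so it is semialgebraic. The fibre through $p$
contains the three-dimensional family
\begin{equation}\label{orbit}
c_1p+c_2\tilde p,\qquad|c_1|^2-|c_2|^2=1,
\end{equation}
since all these polynomials give the same right side in \eqref{key}.

Suppose that $p(z,\cdot)$ and $\tilde p(z,\cdot)$ are linearly independent
for every $z$ on the Riemann sphere, where at $\infty$ we take the
coefficients of $z^n$. This is an open condition, and $p=2+z^nw^m$
satisfies it. By \eqref{key}, these two polynomials span $\mc D(z)$ for
$z\in\T$. So every element of $\mc W_n$ has the form $c_1p+c_2\tilde p$,
where $c_1,c_2$ are rational functions of $z$. They have no poles on the
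sphere, hence are constant. Thus $\mc W_n$ is spanned by $p$ and
$\tilde p$, and $\mc W_{n-1}=\{0\}$. The fibre lies in $\mc W_n$, so it is
exactly \eqref{orbit}. This gives the first dimension. The second bound
holds because multiplying $p\in\mc P_{n,m}$ by a unimodular constant does
not change the measure.

If $m=1$, then $\mc U$ and $\mc Y$ are one-dimensional and symmetry is
automatic. Theorem \ref{defect} gives degree $(2n,2)$. Since
$[\mc A,\mc B]=0$, we have $\delta=0$ whenever
$\mc A+\mc B=\mc D_{n-1}$. In bases obtained by projecting monomials, this
is a full rank condition on a matrix that is rational in the real and
imaginary parts of the moments. It holds for $p=2+z^nw$, where
$(\mc A+\mc B)^{[\perp]}=\mc W_{n-1}=\{0\}$. So it holds outside a proper
algebraic set.
\end{proof}

\section{Polynomials with no zeros on the torus}\label{torus}

We now prove Theorem \ref{sharp}. Suppose $m=1$ and $p$ has no zeros on
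$\T^2$. The number of zeros of $p(z,\cdot)$ in $\D$ is $0$ or $1$,
independently of $z\in\T$. So either $p$ or its reflection at degree
$(n,1)$ has no zeros on $\T\times\cD$, and Corollary \ref{samedegree}
shows that $\mathfrak M_{n,1}$ is semialgebraic. The case $n=1$ follows by
exchanging the variables.

Let $n,m\ge2$. We shall use symmetry to isolate a small family whose
moments can be computed. Put $k=\lfloor n/2\rfloor$,
$l=\lfloor m/2\rfloor$ and
\[
x=\tfrac12(z^k+z^{-k}),\qquad y=\tfrac12(w^l+w^{-l}).
\]
Let $\Gamma$ be the finite group generated by $z\mapsto1/z$,
$w\mapsto1/w$ and the rotations $(z,w)\mapsto(\alpha z,\beta w)$ with
$\alpha^k=\beta^l=\pm1$. The $\Gamma$-invariant Laurent polynomials are
spanned by the $x^iy^j$ with $i+j$ even. We write $\bar g$ for the Laurent
polynomial conjugate to $g$ on $\T^2$.

For $0<|s|<1$ the Laurent polynomial $1-sxy$ is irreducible. Indeed, the
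maps $w\mapsto y$ and $z\mapsto1/(sx)$ are Galois coverings of the sphere,
with branch points in the disjoint sets $\{\pm1,\infty\}$ and
$\{\pm1/s,0\}$. A common subcovering is unbranched, hence trivial. So the
two field extensions are linearly disjoint, and $w^l(1-sxy)$ is
irreducible over $\C(z)$. Its coefficients have no common factor.

Fix a nonreal $s_0\in\D$, and put $g_0=1-s_0xy$ and $t_0=g_0\bar g_0$.

\begin{lemma}\label{rigid}
Let $t=p\bar p$, where $p$ has degree at most $(n,m)$. If $t$ is
$\Gamma$-invariant and sufficiently close to $t_0$, then
$t=\lambda^{-1}|1-sxy|^2$ for some $\lambda>0$ and $s\in\D$.
\end{lemma}

\begin{proof}
Suppose $t_\nu=p_\nu\bar p_\nu\to t_0$ is a sequence of exceptions. Factor
$p_\nu$ into a constant and irreducible polynomials of norm one. Along a
subsequence the number of factors is fixed, and all of them converge to
nonzero limits. By unique factorization in the ring of Laurent
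polynomials, exactly one limit is not a unit, and it is a unit multiple of
$g_0$ or $\bar g_0$. After conjugating $p_\nu$ if necessary and
multiplying it by a unit, we have $p_\nu=g_\nu u_\nu$, where $g_\nu$ is
irreducible, $g_\nu\to g_0$ and $u_\nu\to1$. The width of $p_\nu$ in $z$,
meaning the largest exponent minus the smallest, is still at most $n$.
Its width in $w$ is at most $m$.

For $\gamma\in\Gamma$, the polynomial $g_\nu\circ\gamma$ is an irreducible
factor of $t_\nu$ that tends to $g_0$. Now $g_0$ is neither a unit nor a
unit multiple of $\bar g_0$. So for large $\nu$, $g_\nu\circ\gamma$ is a
unit multiple of $g_\nu$. The unit tends to $1$, so it is eventually a
constant, and comparing constant terms shows that it equals $1$. Thus
$g_\nu$ is invariant. Since $4k>n$ and $4l>m$, it is a constant multiple
of $1-s_\nu xy$, with $s_\nu\to s_0$.

It follows that $u_\nu$ has widths at most one. Then $u_\nu\bar u_\nu$ is
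an invariant element of $\mc L_{1,1}$, so it equals $a_\nu+b_\nu xy$ with
$b_\nu/a_\nu\to0$. If $b_\nu\ne0$ this is irreducible, which
$u_\nu\bar u_\nu$ cannot be. Hence $b_\nu=0$ for large $\nu$, and $t_\nu$
is not an exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $n,m\ge2$]
For strictly positive $t\in\mc L_{n,m}$ put
$\mc T_t(f)=\int f/t\,d\sigma$. The map $t\mapsto\mc T_t$ is injective,
because
\[
(\mc T_{t'}-\mc T_t)(t-t')=\int_{\T^2}\frac{(t-t')^2}{tt'}\,d\sigma.
\]
By invariance of domain it is a homeomorphism onto an open set of
Hermitian forms, and it commutes with $\Gamma$. Let $\mathfrak S$ be the
set of $\Gamma$-invariant elements of $\mathfrak M_{n,m}$ in a small ball
about $\mc T_{t_0}$. By Lemma \ref{rigid}, every element of $\mathfrak S$
is represented by a measure $\lambda|1-sxy|^{-2}d\sigma$. All
$(\lambda,s)$ near $(1,s_0)$ occur.

Evaluation at $1,xy,x^2y^2,x^2$ therefore maps $\mathfrak S$ onto a subset
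of $\R^4$ of measure zero. Suppose that $\mathfrak M_{n,m}$ is
semialgebraic. By the Tarski-Seidenberg theorem so is this subset, and
hence a nonzero polynomial $\Phi$ vanishes on it. The function
\[
\Phi\Big(\lambda\int_{\T^2}
\frac{(1,\ xy,\ x^2y^2,\ x^2)}{(1-sxy)(1-s'xy)}\,d\sigma\Big)
\]
is holomorphic in $(\lambda,s,s')\in\C\times\D^2$. It vanishes on an open
piece of the set where $\lambda\in\R$ and $s'=\bar s$, so it vanishes
identically.

Take $s'=0$. Let $\mathsf K(s),\mathsf E(s)$ be the complete elliptic
integrals of modulus $s$, and put $\kappa=2\mathsf K/\pi$ and
$\varepsilon=2\mathsf E/\pi$. Since
$\int(1-sxy)^{-1}d\sigma(w)=(1-s^2x^2)^{-1/2}$, the argument of $\Phi$
becomes
\[
(c_0,c_1,c_2,c_3)=\lambda\Big(\kappa,\ \frac{\kappa-1}{s},\
\frac{\kappa-1}{s^2},\ \frac{\kappa-\varepsilon}{s^2}\Big).
\]
We have $s=c_1/c_2$ and $\lambda=c_0-sc_1$, so the $c_i$ generate the
field $\C(\lambda,s,\mathsf K,\mathsf E)$.

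It is classical that $\mathsf K$ and $\mathsf E$ are algebraically
independent over $\C(s^2)$, and hence over $\C(s)$. We recall the reason.
Continuation around $s^2=0$ and $s^2=1$ takes $(\mathsf K,\mathsf E)$ to
\[
a(\mathsf K,\mathsf E)+ib(\mathsf K',\mathsf K'-\mathsf E'),
\]
where the primes denote the complementary integrals. Here $(a,b)$ runs
through the orbit of $(1,0)$ under the group generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and this orbit
is Zariski dense in $\C^2$. The two vectors are independent by Legendre's
relation
$\mathsf E\mathsf K'+\mathsf E'\mathsf K-\mathsf K\mathsf K'=\pi/2$. So any
polynomial relation between $\mathsf K$ and $\mathsf E$ holds on all of
$\C^2$ and is trivial.

The field generated by $c_0,\dots,c_3$ thus has transcendence degree four
over $\C$. This contradicts $\Phi(c_0,c_1,c_2,c_3)=0$.
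\end{proof}

\end{document}
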